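\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\Pau}{\mathscr{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
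\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{On the scale of $C^*$-envelopes of an operator space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clou\^atre and Ramsey attached to each concretely represented operator space a scale of $C^*$-envelopes indexed by $r\geq 1$, and conjectured that its members are all $*$-isomorphic. We settle this conjecture. It holds for all operator algebras, for all self-adjoint operator spaces and for all unital operator spaces. It is false in general: every non-zero operator space has a completely isometric representation whose envelope changes at any prescribed value $r>1$. These results rest on a universal property of the envelopes, which also shows that they form a chain of quotients. Finally, we prove that the optimal bound for the distortion of the unitized space in its envelope of index $r$ is $\sqrt{2(r^2+1)}/(r+1)$.
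\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A uniform algebra can be realized on many compact spaces, and the Shilov boundary is the smallest of them. For a unital space of Hilbert space operators, the corresponding object is the $C^*$-envelope. Arveson \cite{arveson1969} proposed to assemble it from representations with a unique extension property, just as the Shilov boundary is recovered from the Choquet boundary. The first proof of its existence, due to Hamana \cite{hamana1979}, took another route. Dritschel and McCullough \cite{DM2005} later obtained it from the unital completely contractive maps that are extremal for dilations, and this led to the completion of Arveson's program in \cite{arveson2008} and \cite{DK2015}.

Clou\^atre and Ramsey \cite{CR} carried the dilation method over to completely bounded maps. Let $\M$ be an operator space and let $\mu:\M\to B(\cH_\mu)$ be a complete isometry. For $r\geq 1$, they consider the class $\Pau_r$ of maps on $\mu(\M)$ obtained from a $*$-homomorphism by a similarity of condition number at most $r$, followed by a compression. The extremal elements of this class produce a surjective $*$-homomorphism
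\[
\eps_{r}:C^*(\mu(\M))\to C^*_{e,r}(\M,\mu)
\]
whose range is called the \emph{$C^*_r$-envelope}. We drop $\mu$ from the notation when it is an inclusion. The value $r=1$ gives the classical envelope, up to unitization \cite[Theorem 8.7]{CR}. The following is the conjecture posed in \cite[Section 8]{CR}.

\medskip
\noindent\textbf{Conjecture} (Clou\^atre--Ramsey)\textbf{.} For all $\M$, $\mu$ and $r\geq 1$, we have $C^*_{e,r}(\M,\mu)\cong C^*_{e,1}(\M,\mu)$.
\medskip

It is shown in \cite{CR} that $C^*_{e,r}(\M,\mu)$ is a quotient of $C^*_{e,1}(\M,\mu)$, and that
\begin{equation}\label{E:old}
\|a\|\leq r\|\eps_r(a)\|,\quad a\in M_n(\mu(\M)),\ n\in\bN.
\end{equation}
The conjecture is verified there when $\mu(\M)$ is a $C^*$-algebra or a uniform algebra on a compact metrizable space, when $C^*(\mu(\M))$ is simple, and when $C^*(\mu(\M))$ contains the compact operators and some matrix $a$ over $\mu(\M)$ has essential norm less than $\|a\|/r$. We are not aware of further progress on it. The purpose of this paper is to decide the conjecture and to find the sharp form of \eqref{E:old}.

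We now describe the contents of the paper. Section \ref{S:prelim} gathers the definitions and the results that we borrow. In Section \ref{S:univ} we characterize the $C^*_r$-envelope without reference to extremals (Theorem \ref{T:univ} and Corollary \ref{C:scale}).

\begin{theorem}\label{T:main1}
Let $\M\subset B(\cH)$ be an operator space. Then, $\ker\eps_r$ is the largest closed ideal of $C^*(\M)$ whose quotient map $q$ satisfies $\Pau_r(\M)=\Pau_r(q(\M))\circ q$. Moreover, $\ker \eps_r=\bigcap_{s>r}\ker\eps_s$. In particular, $C^*_{e,s}(\M)$ is canonically a quotient of $C^*_{e,r}(\M)$ whenever $s\geq r$.
\end{theorem}

This turns the conjecture into a cancellation problem: if a quotient map preserves $\Pau_r$, must it preserve $\Pau_1$? In Section \ref{S:positive} we show that it must in each of the standard settings for $C^*$-envelopes (Theorem \ref{T:positive}).

\begin{theorem}\label{T:main2}
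Let $\M\subset B(\cH)$ be an operator space. Assume that $\M$ is an algebra, or that it is self-adjoint, or that it contains a bounded approximate unit for $C^*(\M)$. Then, $\ker\eps_r=\ker\eps_1$ for every $r\geq 1$, so the conjecture holds for $\M$.
\end{theorem}

No unit or approximate unit is required in the first two cases. In Section \ref{S:counter} we show that the conjecture is nevertheless false. For instance, if $\M$ is spanned by the matrix $\diag(4,2+i)$, then $C^*_{e,1}(\M)\cong\bC^2$ and $C^*_{e,3}(\M)\cong \bC$ (Example \ref{E:small}). Furthermore, no hypothesis on the abstract operator space can rescue it (Theorem \ref{T:counter}).

\begin{theorem}\label{T:main3}
Let $\M$ be a non-zero operator space and let $r_0>1$. Then, there is a complete isometry $\mu:\M\to B(\cH_\mu)$ such that $C^*_{e,r}(\M,\mu)\cong C^*_{e,1}(\M,\mu)$ if and only if $r<r_0$.
\end{theorem}

In Section \ref{S:constant} we measure exactly how much can be lost (Theorem \ref{T:constant} and Example \ref{E:sharp}). Below, a superscript $+$ denotes the adjunction of a unit.

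\begin{theorem}\label{T:main4}
Let $\M\subset B(\cH)$ be an operator space and let $r\geq 1$. Then,
\[
\|a\|\leq \frac{\sqrt{2(r^2+1)}}{r+1}\,\|\eps_r^+(a)\|,\quad a\in M_n(\M^+),\ n\in\bN,
\]
and the constant is optimal for every $r$. In particular, the factor $r$ in \eqref{E:old} can be replaced by $\sqrt 2$. It cannot be replaced by any smaller constant independent of $r$.
\end{theorem}

Several ingredients have precedents. The factorization in Lemma \ref{L:fact} is an operator-valued version of the description of scaled $q$-numerical ranges by similarities, due to Aouichaoui and O'Loughlin \cite{AO2026}. For algebras, we interpolate along an optimal similarity. This device appears in the work of Pisier \cite{pisier1999} and of Miglioli and Schlicht \cite{MS}, and closely related amplification principles for the functional calculus of a matrix are found in \cite{AO2026} and \cite[Section 9]{ACV2026}. The smallest counterexamples rely on the dilation theory of operators with numerical range in an ellipse \cite{ando1973}, \cite{arveson1972}, \cite{TW1999}. Finally, the model for Theorem \ref{T:main4} is Stampfli's Pythagorean relation for the distance from an operator to the scalars \cite{stampfli1970}.

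\section{Preliminaries}\label{S:prelim}

\subsection{Unitizations and completely bounded maps}\label{SS:cb}

Unless stated otherwise, $\M$ is a non-zero subspace of some $B(\cH)$ and $\fA=C^*(\M)$. We let $\fA^+$ be the $C^*$-algebra obtained by adjoining a new unit, even if $\fA$ already has one, and we put $\M^+=\M+\bC 1$. A \emph{representation} of $\fA$ is a possibly degenerate $*$-homomorphism into some $B(\K)$. Ideals are closed and two-sided. Representations and quotient maps $q:\fA\to\fA/\J$ are tacitly extended to unital maps on $\fA^+$, the latter with values in $(\fA/\J)^+$. We use the same symbol for a map or an operator and for its ampliations, and we write $\kappa(X)=\|X\|\|X^{-1}\|$.

We need three standard results \cite[Chapters 4, 7, 8 and 9]{paulsen2002}. First, a complete contraction from a subspace of a unital $C^*$-algebra into $B(\cH)$ has the form $V^*\sigma(\cdot)W$, where $\sigma$ is a unital representation and $V,W$ are isometries. Second, if the subspace and the map are unital, then we may take $V=W$. The third is Paulsen's similarity theorem: if $\theta$ is a unital completely bounded homomorphism from a unital operator algebra into $B(\cH)$, then $Y\theta(\cdot)Y^{-1}$ is completely contractive for some invertible $Y$ with $\kappa(Y)=\|\theta\|_{cb}$.

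\subsection{The class $\Pau_r$ and the $C^*_r$-envelope}\label{SS:Pr}

Let $r\geq 1$. By \cite[Theorem 6.3]{CR}, we may define $\Pau_r(\M,\cH)$ as the set of maps
\[
\phi(a)=R^*X\sigma(a)X^{-1}R,\quad a\in\M,
\]
where $\sigma:\fA\to B(\K)$ is a representation, $R:\cH\to\K$ is an isometry and $\kappa(X)\leq r$. We write $\Pau_r(\M)$ when $\cH$ is unspecified. After rescaling we can assume that $\|X\|=\|X^{-1}\|\leq r^{1/2}$, so this class is closed under direct sums. If $\phi\in\Pau_r(\M)$ and $C$ is a contraction, then $C^*\phi(\cdot)C$ is a compression of $\phi\oplus 0$ and thus lies in $\Pau_r(\M)$. Extending an invertible operator $Y\in B(\cH)$ by the identity on $\K\ominus R\cH$, we also see that
\begin{equation}\label{E:sim}
Y\phi(\cdot)Y^{-1}\in\Pau_{r\kappa(Y)}(\M).
\end{equation}

A map $\omega\in\Pau_r(\M,\cH_\omega)$ is \emph{$\Pau_r(\M)$-extremal} if $\cH_\omega$ reduces $\delta(\M)$ whenever $\omega$ is the compression to $\cH_\omega$ of some $\delta\in\Pau_r(\M)$. For such $\omega$, let $\I_r(\omega)$ be the set of invertible operators $X$ with $\|X\|=\|X^{-1}\|\leq r^{1/2}$ and $X\omega(\cdot)X^{-1}\in\Pau_1(\M)$. We use the following facts, numbered as in the arXiv version of \cite{CR}.

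\begin{enumerate}
\item[(F1)] Every element of $\Pau_r(\M)$ is a compression of an extremal one, and the restriction of an extremal element to a reducing subspace is extremal (Theorem 7.3 and Lemma 7.1).
\item[(F2)] If $\omega$ is extremal, then $\I_r(\omega)$ is non-empty, and for each $X\in\I_r(\omega)$ the map $X\omega(\cdot)X^{-1}$ extends to a representation $\pi_{\omega,X}$ of $\fA$ (Theorem 7.6).
\item[(F3)] The class $\Pau_1(\M)$ consists of the restrictions of the contractive completely positive maps on $\fA$. If $\M$ is an algebra, it contains all completely contractive homomorphisms (Corollaries 6.5 and 5.3; the latter rests on \cite{meyer2001}).
\item[(F4)] We have $\Pau_r(\M,\cH)=\bigcap_{s>r}\Pau_s(\M,\cH)$ (Theorem 6.8).
\end{enumerate}

The representation $\eps_r$ is the direct sum of the $\pi_{\omega,X}$, where $X\in\I_r(\omega)$ and $\omega$ runs through the extremals acting on a fixed Hilbert space of each dimension at most $\max\{\aleph_0,\dim\M\}$. We put
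\[
C^*_{e,r}(\M)=\eps_r(\fA),\quad \J_r=\J_r(\M)=\ker\eps_r,
\]
and $C^*_{e,r}(\M,\mu)=C^*_{e,r}(\mu(\M))$. Throughout the paper, we let
\[
c_r=\frac{r+r^{-1}}{2}.
\]

\section{A universal property of the $C^*_r$-envelope}\label{S:univ}

We begin by replacing the bound on a condition number with a quadratic inequality. An \emph{$r$-factorization} of a linear map $\phi:\M\to B(\cH)$ is a triple $(\sigma,V,W)$, consisting of a representation $\sigma:\fA\to B(\K)$ and operators $V,W:\cH\to\K$, such that
\[
\phi=V^*\sigma(\cdot)W \text{ on }\M,\quad V^*W=I,\quad V^*V+W^*W\leq 2c_rI.
\]
It is \emph{tight} if its defect $D=2c_rI-V^*V-W^*W$ vanishes. Any $r$-factorization can be made tight without changing the kernel of the representation in $\fA$, by passing to
\[
\left(\sigma\oplus 0,\begin{bmatrix}V\\ D^{1/2}\end{bmatrix},\begin{bmatrix}W\\0\end{bmatrix}\right).
\]

\begin{lemma}\label{L:fact}
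A linear map lies in $\Pau_r(\M)$ if and only if it has an $r$-factorization. If $(\sigma,V,W)$ is a tight $r$-factorization, then there are an isometry $R$ and a positive operator $X$ with spectrum in $\{r^{1/2},r^{-1/2}\}$ such that $V=XR$ and $W=X^{-1}R$.
\end{lemma}
\begin{proof}
Let $\phi=R^*X\sigma(\cdot)X^{-1}R$ with $\|X\|=\|X^{-1}\|\leq r^{1/2}$. The spectrum of $G=XX^*$ lies in $[r^{-1},r]$, so $G+G^{-1}\leq 2c_rI$. Hence $(\sigma,X^*R,X^{-1}R)$ is an $r$-factorization.

It remains to prove the last statement, which implies the converse. If $r=1$, then $(V-W)^*(V-W)\leq 0$, so $V=W$ is an isometry. If $r>1$, put
\[
A=\frac{r^{1/2}V-r^{-1/2}W}{r-r^{-1}},\quad B=\frac{r^{1/2}W-r^{-1/2}V}{r-r^{-1}}.
\]
Then $V=r^{1/2}A+r^{-1/2}B$ and $W=r^{-1/2}A+r^{1/2}B$. Tightness gives $A^*B=0$, and therefore $A^*A+B^*B=V^*W=I$. Take $R=A+B$ and $X=r^{1/2}P+r^{-1/2}P^\perp$, where $P$ is the projection onto the closure of the range of $A$.
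\end{proof}

Factorizations of extremal maps are very rigid.

\begin{lemma}\label{L:rigid}
Let $\omega\in\Pau_r(\M,\cH)$ be extremal and let $(\sigma,V,W)$ be an $r$-factorization of $\omega$. Then, $V\cH=W\cH$, and this is a closed reducing subspace for $\sigma(\fA)$.
\end{lemma}
\begin{proof}
We first claim that every $r$-factorization of $\omega$ is tight. This is automatic for $r=1$, so let $r>1$. Choose a representation $\tau$ and orthogonal vectors $v,w$ such that $f=\langle\tau(\cdot)w,v\rangle$ does not vanish on $\M$. For instance, let $\tau=\mathrm{id}\oplus 0$, $w=(\xi,\xi)$ and $v=(\eta,-\eta)$ for suitable $\xi,\eta$. Rescale so that $\|v\|\leq 1$ and $\|w\|^2\leq 2c_r-2$. With $D$ the defect of $(\sigma,V,W)$, define operators on $\cH\oplus\cH$ by
\[
V'(x,y)=(Vx,\ v\otimes D^{1/2}x,\ y),\quad W'(x,y)=(Wx,\ w\otimes y,\ y).
\]
Then $V'^*W'=I$ and
\[
V'^*V'+W'^*W'=(V^*V+W^*W+\|v\|^2D)\oplus(2+\|w\|^2)I\leq 2c_rI.
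\]
Thus $(\sigma\oplus(\tau\otimes I)\oplus 0,V',W')$ is an $r$-factorization of
\[
a\mapsto\begin{bmatrix}\omega(a)&f(a)D^{1/2}\\0&0\end{bmatrix}.
\]
Extremality forces $D=0$, which proves the claim.

The ranges of $V$ and $W$ are closed because $V^*W=I$. Write $V=XR$ and $W=X^{-1}R$ as in Lemma \ref{L:fact}. By extremality, $R\cH$ reduces $X\sigma(\M)X^{-1}$. This means that $W\cH$ is invariant for $\sigma(\M)$ and $V\cH$ is invariant for $\sigma(\M)^*$. If $Q$ is the projection onto $W\cH$, it follows that $(\sigma,QV,W)$ is another $r$-factorization of $\omega$. Both are tight, so $V^*QV=V^*V$ and $V\cH\subset W\cH$. Using the projection onto $V\cH$ in the same way, we obtain the opposite inclusion. The common range is invariant for $\sigma(\M)$ and $\sigma(\M)^*$, so it reduces $\sigma(\fA)$.
\end{proof}

We call an ideal $\J\subset\fA$ an \emph{$r$-boundary ideal} for $\M$ if every element of $\Pau_r(\M)$ has an $r$-factorization $(\sigma,V,W)$ with $\sigma(\J)=0$. If $q$ is the quotient map, this says precisely that $\Pau_r(\M)=\Pau_r(q(\M))\circ q$. The operators in a tight factorization have norm at most $r^{1/2}$. Hence, if $\J$ is an $r$-boundary ideal, then
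\begin{equation}\label{E:key}
\|Y\pi(a)Y^{-1}\|\leq r\|q(a)\|,\quad a\in M_n(\M^+),
\end{equation}
for every representation $\pi$ and every invertible $Y$ with $\kappa(Y)\leq r$. Together with the second result quoted in Subsection \ref{SS:cb}, this shows that $\J$ is a $1$-boundary ideal if and only if $q$ is completely isometric on $\M^+$.

\begin{theorem}\label{T:univ}
For every $r\geq 1$, the ideal $\J_r$ is the largest $r$-boundary ideal for $\M$.
\end{theorem}
\begin{proof}
A reducing subspace generated by one vector has dimension at most $\max\{\aleph_0,\dim\M\}$. By (F1), every element of $\Pau_r(\M)$ is therefore a compression of a direct sum of extremals occurring in the definition of $\eps_r$. Such an extremal $\omega$ has the $r$-factorization $(\pi_{\omega,X},(X^*)^{-1},X)$ for any $X\in\I_r(\omega)$, and $\pi_{\omega,X}(\J_r)=0$. Thus $\J_r$ is an $r$-boundary ideal.

Conversely, let $\J$ be an $r$-boundary ideal, let $\omega\in\Pau_r(\M,\cH)$ be extremal and let $X\in\I_r(\omega)$. Choose an $r$-factorization $(\sigma,V,W)$ of $\omega$ with $\sigma(\J)=0$. Then
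\[
\left(\pi_{\omega,X}\oplus\sigma,\ \frac1{\sqrt2}\begin{bmatrix}(X^*)^{-1}\\ V\end{bmatrix},\ \frac1{\sqrt2}\begin{bmatrix}X\\W\end{bmatrix}\right)
\]
is also an $r$-factorization of $\omega$. By Lemma \ref{L:rigid}, the space $\{(X\xi,W\xi):\xi\in\cH\}$ is invariant for $\pi_{\omega,X}\oplus\sigma$. So for $b\in\J$ and $\xi\in\cH$ there is $\eta\in\cH$ such that
\[
(\pi_{\omega,X}(b)X\xi,0)=(X\eta,W\eta).
\]
Since $W$ is injective, $\eta=0$. Hence $\pi_{\omega,X}(b)=0$, and $\J\subset\J_r$.
\end{proof}

The next consequence completes the proof of Theorem \ref{T:main1}. The inclusion $\J_1\subset \J_s$ is \cite[Theorem 8.9]{CR}.

\begin{corollary}\label{C:scale}
For every $r\geq 1$ we have $\J_r=\bigcap_{s>r}\J_s$.
\end{corollary}
\begin{proof}
Let $s>r$, let $q$ be the quotient map by $\J_r$ and let $\phi\in\Pau_s(\M)$. By Lemma \ref{L:fact}, $\phi$ is a compression of $X\sigma(\cdot)X^{-1}$ with $X$ positive and $\kappa(X)\leq s$. Write $r=s^t$. The restriction of $X^t\sigma(\cdot)X^{-t}$ to $\M$ lies in $\Pau_r(\M)$, so it equals $\psi\circ q$ for some $\psi\in\Pau_r(q(\M))$. By \eqref{E:sim}, we have $X^{1-t}\psi(\cdot)X^{t-1}\in\Pau_s(q(\M))$, and hence $\phi\in\Pau_s(q(\M))\circ q$. Thus $\J_r$ is an $s$-boundary ideal, and $\J_r\subset\J_s$.

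Now let $q$ be the quotient map by $\J=\bigcap_{s>r}\J_s$, which is an $s$-boundary ideal for each $s>r$. If $\phi\in\Pau_r(\M)$, then $\phi=\psi\circ q$ for a unique linear map $\psi$, and $\psi\in\Pau_s(q(\M))$ for all $s>r$. By (F4), $\psi\in\Pau_r(q(\M))$. Hence $\J\subset\J_r$.
\end{proof}

\section{Operator spaces with a constant scale}\label{S:positive}

In this section we prove Theorem \ref{T:main2}. Two of the three cases use the following elements of $\Pau_r(\M)$.

\begin{lemma}\label{L:affine}
Let $t=(c_r-1)/2$ and let $\phi_1,\phi_2\in\Pau_1(\M,\cH)$. Then, $(1+t)\phi_1-t\phi_2\in\Pau_r(\M,\cH)$.
\end{lemma}
\begin{proof}
Write $\phi_j=R_j^*\sigma_j(\cdot)R_j$ with $R_j$ an isometry. An $r$-factorization is given by $\sigma_1\oplus\sigma_2$ and
\[
V=\begin{bmatrix}\sqrt{1+t}\,R_1\\-\sqrt t\,R_2\end{bmatrix},\quad W=\begin{bmatrix}\sqrt{1+t}\,R_1\\ \sqrt t\,R_2\end{bmatrix}.\qedhere
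\]
\end{proof}

\begin{theorem}\label{T:positive}
We have $\J_r=\J_1$ for every $r\geq 1$ in each of the following cases.
\begin{enumerate}
\item[\rm(1)] The space $\M$ is an algebra.
\item[\rm(2)] The space $\M$ is self-adjoint.
\item[\rm(3)] The space $\M$ contains a bounded approximate unit for $\fA$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $r>1$ and let $q$ be the quotient map by $\J_r$. By Theorem \ref{T:univ} and Corollary \ref{C:scale}, it is enough to show that $q$ is completely isometric on $\M^+$. Put $t=(c_r-1)/2>0$.

(1) Let $\pi$ be a faithful unital representation of $\fA^+$. By \eqref{E:key}, the formula $\theta(q(a))=\pi(a)$ defines a unital completely bounded homomorphism on the algebra $q(\M^+)$. Suppose that $k=\|\theta\|_{cb}>1$. By Paulsen's theorem and the polar decomposition, there is a positive invertible $S$ with $\kappa(S)=k$ such that $S^{-1}\theta(\cdot)S$ is completely contractive. Choose $x>0$ with $k^x=r$, so that $\kappa(S^x)=r$.

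Let $b\in M_n(q(\M^+))$ be a contraction, and consider the entire function $F(z)=S^z\theta(b)S^{-z}$. Its norm depends only on $\re z$. We have $\|F(-1)\|\leq 1$, while $\|F(x)\|\leq k^x$ by \eqref{E:key}. The three lines theorem gives
\[
\|\theta(b)\|=\|F(0)\|\leq k^{x/(1+x)}.
\]
Hence $k\leq k^{x/(1+x)}$, which is absurd. So $\theta$ is completely contractive, as required.

(2) Fix $n\in\bN$, and let $K=\Pau_1(\M,\bC^n)$ and $L=\Pau_1(q(\M),\bC^n)\circ q\subset K$. By (F3), these sets are convex and compact for pointwise convergence. We claim that
\begin{equation}\label{E:mink}
(1+t)K-tK\subset(1+t)L-tL.
\end{equation}
Indeed, by Lemma \ref{L:affine} a map $\phi$ in the left side has a tight $r$-factorization $(\sigma,V,W)$ with $\sigma(\J_r)=0$. Put $A=(V+W)/2$ and $B=(V-W)/2$, so that $A^*A=(1+t)I$ and $B^*B=tI$. Since $\phi(a)=\phi(a^*)^*$ for $a\in\M$, we find
\[
\phi(a)=\tfrac12\left(V^*\sigma(a)W+W^*\sigma(a)V\right)=A^*\sigma(a)A-B^*\sigma(a)B,
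\]
which proves the claim.

We conclude with a form of R{\aa}dstr\"om's cancellation law \cite{radstrom1952}. If $L\neq K$, there is a continuous real linear functional $\ell$ with $\max_K\ell>\max_L\ell$. As $\min_K\ell\leq\min_L\ell$, this contradicts \eqref{E:mink}. Thus $K=L$ for every $n$. Applying this to the finite-dimensional compressions of a faithful representation of $\fA^+$, we see that $q$ is completely isometric on $\M^+$.

(3) Let $\pi$ be a faithful non-degenerate representation of $\fA$. By Lemma \ref{L:affine} with $\phi_2=0$, the map $(1+t)\pi|_\M$ has an $r$-factorization $(\sigma,V,W)$ with $\sigma(\J_r)=0$. Let $E$ be the projection onto the essential subspace of $\sigma|_\fA$. Taking strong limits along the approximate unit gives $V^*EW=(1+t)I$. The unitary $U=2E-I$ then satisfies $V^*UW=c_rI$, so that
\[
(V-UW)^*(V-UW)=V^*V+W^*W-2c_rI\leq 0.
\]
Hence $V=UW$ and $EV=EW$. It follows that $R=(1+t)^{-1/2}EW$ is an isometry with $\pi=R^*\sigma(\cdot)R$ on $\M^+$. Thus $\|\pi(a)\|\leq\|q(a)\|$ for $a\in M_n(\M^+)$. The character $\chi$ of $\fA^+$ with kernel $\fA$ also factors through $q$, and $\pi\oplus\chi$ is faithful on $\fA^+$. The proof is complete.
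\end{proof}

\section{Counterexamples}\label{S:counter}

We give two constructions. Both involve the matrix
\[
N=\begin{bmatrix}0&1\\0&0\end{bmatrix}.
\]
For the first, recall the theorem of Ando \cite{ando1973} and Arveson \cite[Theorem 1.3.1]{arveson1972}: an operator with numerical radius at most $1/2$ has the form $R^*(N\otimes I)R$ for some isometry $R$. The passage from discs to ellipses below is familiar from \cite{TW1999}.

\begin{lemma}\label{L:ellipse}
Let $r>1$ and $y=(r-1)/(r+1)$. Let $\{1,-1\}\subset\Omega\subset\{1,-1,iy,-iy\}$ and $z_0\in\Omega$. Let $\M\subset C(\Omega)$ be spanned by the function $z-z_0$, so that $\fA^+=C(\Omega)$. Then, $\J_r$ contains every element of $\fA$ vanishing at $1$ and $-1$.
\end{lemma}
\begin{proof}
Put $c=c_r$ and $d=(r-r^{-1})/2$, so that $c^2-d^2=1$ and $y=(c-1)/d$. Let $(\sigma,V,W)$ be an $r$-factorization of $\phi\in\Pau_r(\M)$ and put $T=V^*\sigma(z)W$. For real $t$ with $|t|\leq 1/d$ we have $\sqrt{1+t^2}-|t|\geq y$, and so $\|z-it\|=\sqrt{1+t^2}$.

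Let $\xi$ be a unit vector and write $\langle T\xi,\xi\rangle=\alpha+i\beta$. Since $V^*W=I$ and $\|V\xi\|\|W\xi\|\leq c$, we obtain
\[
\alpha^2+(\beta-t)^2=|\langle\sigma(z-it)W\xi,V\xi\rangle|^2\leq c^2(1+t^2),\quad |t|\leq 1/d.
\]
The choices $t=\pm1/d$ give $|\beta|\leq d$. We may then choose $t=-\beta/d^2$, which gives
\[
\alpha^2/c^2+\beta^2/d^2\leq 1.
\]
Thus $C=(2c)^{-1}\re T+i(2d)^{-1}\im T$ has numerical radius at most $1/2$, and $C=R^*(N\otimes I)R$ for an isometry $R$. With $X=\diag(r^{1/2},r^{-1/2})\otimes I$, we find
\[
T=rC+r^{-1}C^*=R^*X\left((N+N^*)\otimes I\right)X^{-1}R.
\]
Let $\tau$ be the unital representation of $C(\Omega)$ with $\tau(z)=(N+N^*)\otimes I$. It annihilates the functions vanishing at $\pm1$, and $(\tau,XR,X^{-1}R)$ is an $r$-factorization of $\phi$. Now apply Theorem \ref{T:univ}.
\end{proof}

\begin{example}\label{E:small}
Take $\Omega=\{1,-1,iy\}$ and $z_0=-1$. We can identify $\M$ with the span of $\diag(2,1+iy)$ and $\fA$ with $\bC^2$. The points of $\Omega$ are the vertices of a triangle, so each is the unique point where $|z-\lambda|$ attains its maximum, for a suitable $\lambda\in\bC$. Hence no proper quotient is isometric on $\M^+$, and $\J_1=0$. On the other hand, $\J_r\neq 0$ by Lemma \ref{L:ellipse}, and $\J_r\neq\fA$ by \eqref{E:key}. Therefore
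\[
C^*_{e,1}(\M)\cong\bC^2,\quad C^*_{e,r}(\M)\cong\bC.
\]
The case $r=3$ is the example from the introduction.
\end{example}

The second construction applies to every operator space, and it allows us to compute the whole scale. It contains Theorem \ref{T:main3}.

\begin{theorem}\label{T:counter}
Let $\M$ be a non-zero operator space and let $r_0>1$. Then, there are a complete isometry $\mu:\M\to B(\cH_\mu)$ and a $C^*$-algebra $\fD$ without characters such that
\[
C^*_{e,r}(\M,\mu)\cong\begin{cases}\fD\oplus\bC&\text{if }1\leq r<r_0,\\ \fD&\text{if }r\geq r_0.\end{cases}
\]
\end{theorem}
\begin{proof}
Assume that $\M\subset B(\cH)$. Let $f$ be a functional of norm one on $\M$, let $\beta=r_0/(r_0+1)$, and put
\[
\nu(x)=N\otimes x,\quad \mu(x)=\nu(x)\oplus\beta f(x),\quad x\in\M.
\]
Both maps are complete isometries. Let $\fB=C^*(\nu(\M))$. Since $\mu(x)^2=0\oplus\beta^2f(x)^2$, we have $C^*(\mu(\M))=\fB\oplus\bC$. The space $\nu(\M)$ is an algebra with zero product, so by Theorem \ref{T:positive} the ideal $\I=\J_r(\nu(\M))$ does not depend on $r$. The algebra $\fD=\fB/\I$ is generated by elements of square zero, so it has no characters. We claim that $0\oplus\bC$ is an $r$-boundary ideal for $\mu(\M)$ if and only if $r\geq r_0$. By Corollary \ref{C:scale}, it suffices to treat $r>1$.

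Let $(\sigma,V,W)$ be an $r$-factorization of some $\phi\in\Pau_r(\mu(\M))$, with $\sigma$ acting on $\K$. Let $\K_1$ be the closed span of $\sigma(\nu(\M)\oplus0)\K$, let $\K_3=\sigma(0\oplus1)\K$ and let $\K_2=(\K_1\oplus\K_3)^\perp$. Then
\[
\sigma(\mu(x))=\begin{bmatrix}0&u(x)&0\\0&0&0\\0&0&\beta f(x)I\end{bmatrix}
\]
for a complete contraction $u$. In terms of the components of $V$ and $W$, we have
\begin{equation}\label{E:phi}
\phi(\mu(x))=V_1^*u(x)W_2+\beta f(x)V_3^*W_3.
\end{equation}
Put $Q_j=rV_j^*V_j+rW_j^*W_j-2\re V_j^*W_j$. Completing squares gives
\[
Q_1\geq(r-r^{-1})V_1^*V_1,\quad Q_2\geq(r-r^{-1})W_2^*W_2,\quad Q_3\geq(r-1)(V_3^*V_3+W_3^*W_3).
\]
Since $Q_1+Q_2+Q_3\leq(2rc_r-2)I=(r^2-1)I$, we infer that
\begin{equation}\label{E:budget}
V_1^*V_1+W_2^*W_2+\frac{r}{r+1}(V_3^*V_3+W_3^*W_3)\leq rI.
\end{equation}

Suppose that $r\geq r_0$. Then $\beta\leq r/(r+1)$, so the column
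\[
C=r^{-1/2}\left(V_1,\ \beta^{1/2}V_3,\ W_2,\ \beta^{1/2}W_3\right)
\]
is a contraction into $(\K_1\oplus\K_3)\oplus(\K_2\oplus\K_3)$. On that space define
\[
\theta(\nu(x))=\begin{bmatrix}0&u(x)\oplus f(x)I\\0&0\end{bmatrix}.
\]
This is a completely contractive homomorphism, so $\theta\in\Pau_1(\nu(\M))$ by (F3). Conjugating by $rI\oplus I$ and using \eqref{E:sim}, we get $r\theta\in\Pau_r(\nu(\M))$. By \eqref{E:phi}, we have $\phi(\mu(x))=C^*r\theta(\nu(x))C$. Thus $0\oplus\bC$ is an $r$-boundary ideal.

Suppose next that $1<r<r_0$. Let $\lambda=(c_r-1)/(c_{r_0}-1)\in(0,1)$, and put
\[
p=\sqrt{\lambda r_0/2},\quad v=\left(p,\ p/r_0,\ \sqrt{1-\lambda}\right),\quad w=\left(p/r_0,\ p,\ \sqrt{1-\lambda}\right).
\]
Then $\langle w,v\rangle=1$ and $\|v\|^2=\|w\|^2=c_r$. Applying (F3) to $\nu(x)\mapsto f(x)N$, we see that $\mu(x)\mapsto f(x)(N\oplus\beta)$ is a compression of a representation. By Lemma \ref{L:fact}, the functional
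\[
\phi(\mu(x))=f(x)\langle(N\oplus\beta)w,v\rangle
\]
lies in $\Pau_r(\mu(\M))$. Its norm is
\[
\frac{\lambda r_0}{2}+(1-\lambda)\beta=\frac r2+\frac{(r_0-r)^2}{2r(r_0^2-1)}>\frac r2.
\]
However, \eqref{E:phi} and \eqref{E:budget} show that a functional having an $r$-factorization with $\K_3=0$ has norm at most $\|V_1\|\|W_2\|\leq r/2$. This proves the claim.

Finally, write $\J_r=\J_r(\mu(\M))$. The quotient by $\I\oplus0$ is completely isometric on $\mu(\M)^+\subset\fB^+\oplus\bC$, so $\I\oplus0\subset\J_1\subset\J_r$. For $r\geq r_0$, the claim gives $\J_r=\I'\oplus\bC$ with $\I'\supset\I$. Every element of $\Pau_r(\nu(\M))$ defines one of $\Pau_r(\mu(\M))$ through the first coordinate, so $\I'$ is an $r$-boundary ideal for $\nu(\M)$, and $\I'=\I$. For $r<r_0$, the ideal $\J_r$ lies between $\I\oplus0$ and $\J_{r_0}=\I\oplus\bC$ and does not contain $0\oplus\bC$. Hence it equals $\I\oplus0$.
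\end{proof}

\section{The optimal embedding constant}\label{S:constant}

Our last goal is Theorem \ref{T:main4}. We put
\[
\gamma_r=\frac{\sqrt{2(r^2+1)}}{r+1}=\left(\frac{2}{1+c_r^{-1}}\right)^{1/2},
\]
and we note that $\gamma_r<\min\{r,\sqrt2\}$ for $r>1$. The main step is to show that a complete contraction which is small at the unit descends to the envelope. This requires a matrix inequality, which is related to the estimates for hyperbolic eigenvector matrices in \cite{SV1999}.

\begin{lemma}\label{L:angle}
Let $r>1$. Let $A,B$ be positive operators of finite rank whose ranges $\V,\W$ satisfy
\[
|\langle\xi,\eta\rangle|\leq c_r^{-1}\|\xi\|\|\eta\|,\quad \xi\in\V,\ \eta\in\W.
\]
Let $P$ be the spectral projection of $A-B$ for $(0,\infty)$. Then,
\[
r^2PBP\leq PAP,\quad r^2P^\perp AP^\perp\leq P^\perp BP^\perp.
\]
\end{lemma}
\begin{proof}
We may assume that the underlying space is $\V+\W$, a direct sum. Put $\Sigma=A+B$, $\Delta=A-B$ and $k=(r+1)/(r-1)$. Since $k^2=(c_r+1)/(c_r-1)$, we have $\|\xi+\eta\|\leq k\|\xi-\eta\|$ for $\xi\in\V$ and $\eta\in\W$. Hence $\Sigma^2\leq k^2\Delta^2$, and $\Sigma\leq k|\Delta|$ by operator monotonicity of the square root. In particular, $\Delta$ is invertible.

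The operator $\Sigma\Delta^{-1}$ equals $I$ on $\V$ and $-I$ on $\W$, so $\Sigma\Delta^{-1}\Sigma=\Delta$. With $U=2P-I$ and $S=|\Delta|^{-1/2}\Sigma|\Delta|^{-1/2}$, this reads $S^{-1}=USU$. As $0\leq S\leq kI$, the spectrum of $S$ lies in $[k^{-1},k]$. Therefore
\[
PSP+P^\perp SP^\perp=\frac{S+S^{-1}}2\leq\frac{k+k^{-1}}2I=\frac{r^2+1}{r^2-1}I.
\]
Multiplying on both sides by $|\Delta|^{1/2}$ and compressing by $P$ and by $P^\perp$ gives the two inequalities.
\end{proof}

\begin{lemma}\label{L:descend}
Let $r>1$ and let $q$ be the quotient map by $\J_r$. Let $\psi:\M^+\to M_n(\bC)$ be a complete contraction with $\|\psi(1)\|\leq c_r^{-1}$. Then, $\psi=V^*\sigma(\cdot)W$ on $\M^+$, where $V,W$ are isometries and $\sigma$ is a representation with $\sigma(\J_r)=0$.
\end{lemma}
\begin{proof}
By Subsection \ref{SS:cb}, it suffices to prove that $\|\psi(a)\|\leq\|q(a)\|$ for $a\in M_m(\M^+)$. Write $\psi=V_0^*\pi(\cdot)W_0$ with $\pi:\fA^+\to B(\K)$ a unital representation and $V_0,W_0$ isometries. Let $v=(v_1,\ldots,v_m)$ and $w=(w_1,\ldots,w_m)$ be unit vectors with entries in the ranges of $V_0$ and $W_0$ respectively. We must show that $|\langle\pi(a)w,v\rangle|\leq\|q(a)\|$.

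Since $\|V_0^*W_0\|\leq c_r^{-1}$, Lemma \ref{L:angle} applies to $A=\sum_j v_jv_j^*$ and $B=\sum_j w_jw_j^*$. With $P$ as in that lemma, put
\[
X=r^{1/2}P+r^{-1/2}P^\perp,\quad Z=X^{-1}AX^{-1}-XBX.
\]
Then $PZP^\perp=P(A-B)P^\perp=0$, while $PZP\geq0$ and $P^\perp ZP^\perp\leq0$.

By Theorem \ref{T:univ}, the map $X\pi(\cdot)X^{-1}$ on $\M$ has a tight $r$-factorization $(\tau,V_1,W_1)$ with $\tau(\J_r)=0$. By Lemma \ref{L:fact}, $G=V_1^*V_1$ satisfies $r^{-1}I\leq G\leq rI$. Thus $P(G-X^2)P\leq0$ and $P^\perp(G-X^2)P^\perp\geq0$. Moreover $W_1^*W_1=X^2+X^{-2}-G$, so that
\[
\|V_1X^{-1}v\|^2+\|W_1Xw\|^2=\tr A+\tr B+\tr\left((G-X^2)Z\right)\leq2.
\]
Since $\pi=X^{-1}V_1^*\tau(\cdot)W_1X$ on $\M^+$, we conclude that
\[
|\langle\pi(a)w,v\rangle|=|\langle\tau(a)W_1Xw,V_1X^{-1}v\rangle|\leq\|q(a)\|.\qedhere
\]
\end{proof}

To exploit this, we recall the usual duality for matrix-valued maps. Let $\mathcal S$ be an operator space. The formula
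\[
\langle\psi,a\rangle=\sum_{i,j}\psi(a_{ij})_{ij},\quad a\in M_n(\mathcal S),
\]
identifies the linear maps $\psi:\mathcal S\to M_n(\bC)$ with the linear functionals on $M_n(\mathcal S)$. Let $\|a\|_*$ be the supremum of $|\langle\psi,a\rangle|$ over all complete contractions $\psi$. Given $b\in M_m(\mathcal S)$ and $v,w\in(\bC^n)^m$, regard $v,w$ as $m\times n$ matrices. Then
\begin{equation}\label{E:dual}
\langle\psi(b)w,v\rangle=\langle\psi,v^*bw\rangle,\quad\text{whence}\quad\|v^*bw\|_*\leq\|b\|\|v\|_2\|w\|_2.
\end{equation}
In particular, a functional dominated by $\|\cdot\|_*$ comes from a complete contraction. If $\mathcal S$ is unital, then $\|\cdot\|_*$ agrees with the trace norm $\|\cdot\|_1$ on scalar matrices.

\begin{theorem}\label{T:constant}
Let $r\geq1$ and let $q$ be the quotient map by $\J_r$. Then, $\|b\|\leq\gamma_r\|q(b)\|$ for every $m\in\bN$ and every $b\in M_m(\M^+)$.
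\end{theorem}
\begin{proof}
By \eqref{E:key} we may assume that $r>1$. Put $c=c_r$. The norm of $b$ is the supremum of $\|\psi(b)\|$ over matrix-valued complete contractions $\psi$. In view of \eqref{E:dual}, it is thus enough to prove that $\|a\|_*\leq\gamma_r\|q(a)\|_*$ for $a\in M_n(\M^+)$. Consider the seminorm
\[
p(a)=\min\left\{\|a-\Lambda\|_*+c^{-1}\|\Lambda\|_1:\Lambda\in M_n(\bC)\right\}.
\]
Fix $a$ and a minimizer $\Lambda$. The Hahn--Banach theorem yields $\psi$ with $\langle\psi,a\rangle=p(a)$ and $|\langle\psi,\cdot\rangle|\leq p$. Then $\psi$ is a complete contraction, $\|\psi(1)\|\leq c^{-1}$, and
\begin{equation}\label{E:slack}
\langle\psi,a-\Lambda\rangle=\|a-\Lambda\|_*,\quad\langle\psi,\Lambda\rangle=c^{-1}\|\Lambda\|_1.
\end{equation}
Write $\psi=V^*\sigma(\cdot)W$ as in Lemma \ref{L:descend}, with $\sigma$ acting on $\K$. Let $L$ be the transpose of $\Lambda$, and define $T:\bC^n\to\K$ by
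\[
Te_i=\sum_j\sigma(a_{ij}-\Lambda_{ij})We_j.
\]
For every contraction $C:\bC^n\to\K$ we have
\[
\langle C^*\sigma(\cdot)W,a-\Lambda\rangle=\tr(C^*T),\quad\langle C^*\sigma(\cdot)W,\Lambda\rangle=\tr(C^*WL).
\]
Hence $\|T\|_1\leq\|a-\Lambda\|_*$ and, because $\sigma(\J_r)=0$,
\begin{equation}\label{E:test}
|\tr(C^*(T+WL))|\leq\|q(a)\|_*.
\end{equation}

The first equality in \eqref{E:slack} now gives $\tr(V^*T)=\|T\|_1=\|a-\Lambda\|_*$, so $T=V|T|$. Let $L=u|L|$ be the polar decomposition and let $e=u^*u$ be the support projection of $|L|$. The second equality in \eqref{E:slack} says that $\tr(cV^*Wu|L|)=\tr|L|$. Since $cV^*Wu$ is a contraction, it must fix the range of $e$ pointwise. Thus $V^*Wu=c^{-1}e$, and
\[
(V+Wu)^*(V+Wu)=e^\perp+(2+2c^{-1})e.
\]
Consequently, $C=(V+Wu)\left(e^\perp+(2+2c^{-1})^{-1/2}e\right)$ is an isometry. It satisfies
\[
C^*V=e^\perp+\gamma_r^{-1}e\geq\gamma_r^{-1}I,\quad C^*Wu=\gamma_r^{-1}e.
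\]
Using this $C$ in \eqref{E:test}, we obtain
\[
\|q(a)\|_*\geq\tr(C^*V|T|)+\tr(C^*Wu|L|)\geq\gamma_r^{-1}\left(\|a-\Lambda\|_*+\|\Lambda\|_1\right)\geq\gamma_r^{-1}\|a\|_*.\qedhere
\]
\end{proof}

The spaces from Lemma \ref{L:ellipse} establish both optimality statements in Theorem \ref{T:main4}.

\begin{example}\label{E:sharp}
Let $r>1$ and $y=(r-1)/(r+1)$, so that $\gamma_r=\sqrt{1+y^2}$. For the space of Example \ref{E:small}, the element $b=yz+i\in\M^+$ satisfies
\[
\|b\|=1+y^2,\quad\|q(b)\|=\sqrt{1+y^2}.
\]
Thus equality is attained in Theorem \ref{T:constant}.

Next, take $\Omega=\{1,-1,iy,-iy\}$ and $z_0=-iy$. The element $b=z+iy$ lies in $\M$ itself. We have $\|b\|\geq2y$, while $\|\eps_r(b)\|\leq\sqrt{1+y^2}$ by Lemma \ref{L:ellipse}. The ratio of these bounds tends to $\sqrt2$ as $r\to\infty$. In particular, $\eps_r$ need not be isometric on $\M$.
\end{example}

Theorems \ref{T:positive} and \ref{T:constant} strengthen the version of Arveson's boundary theorem in \cite[Theorem 8.11]{CR}, which has $r$ in place of $\gamma_r$.

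\begin{corollary}\label{C:boundary}
Let $\M\subset B(\cH)$ be an operator space such that $C^*(\M)$ contains the ideal $\fK$ of compact operators on $\cH$. If some $a\in M_n(\M)$ has essential norm less than $\gamma_r^{-1}\|a\|$, then $\eps_r$ is injective. For the spaces in Theorem \ref{T:positive}, it suffices that the essential norm be less than $\|a\|$.
\end{corollary}
\begin{proof}
If $\J_r\neq0$, then $\fK\subset\J_r$, so the essential norm of $a$ is at least $\|\eps_r(a)\|$. The latter is at least $\gamma_r^{-1}\|a\|$, and it equals $\|a\|$ when $\J_r=\J_1$.
\end{proof}

We end with a question that the preceding results leave open. The family $(\J_r)_{r\geq1}$ is increasing and right continuous by Corollary \ref{C:scale}, and it can jump at any prescribed $r_0>1$ by Theorem \ref{T:counter}. We do not know whether it can take more than two values.

\end{document}
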